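\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,mathtools,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\EFx}{\textsf{EFx}}

\begin{document}

\title{\bfseries A Short Proof of the Parameterized Guarantee for\\ Almost Envy-Free Allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among agents with additive valuations, when the nonzero values of each good differ across the agents by a factor of at most $1/\gamma$. Barman, Kar, and Pathak proved that every such instance admits a $\frac{2\gamma}{\sqrt{5+4\gamma}-1}$-approximately $\EFx$ allocation, computable in polynomial time.

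We give a short, self-contained proof of this theorem. Each agent first picks one good according to a capped version of her valuation, and the remaining goods are then assigned by envy-cycle elimination. The analysis rests on two elementary inequalities and applies directly to the final allocation.

The two stages of the algorithm are independent. As an application, we show that changing the first stage, with a small adjustment to the second, improves the factor to $\frac{2\gamma}{1+\gamma}$.
\end{abstract}

\section{Introduction}

Envy cannot always be avoided when goods are indivisible, so discrete fair division works with relaxations of envy-freeness. A prominent one is $\EFx$, due to Caragiannis et al.~\cite{CKM19}: an agent may envy another bundle, provided that deleting any good she values from that bundle ends her envy. It is open whether additive valuations always admit an $\EFx$ allocation, and much work has therefore gone into multiplicative approximations \cite{PR20,AMN20,FHL21,HV26}.

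Barman, Kar, and Pathak \cite{BKP23} tied the approximation factor to how closely the agents agree. Their \emph{range parameter} $\gamma\in(0,1]$ is the smallest ratio between two nonzero values of the same good. Agents may still value different sets of goods, and different goods may have very different values. The main theorem of \cite{BKP23} gives the factor $\frac{2\gamma}{\sqrt{5+4\gamma}-1}$, which tends to $1$ as $\gamma$ does.

Their algorithm sorts the goods by a geometric-mean base value and interleaves two kinds of steps. In one, an agent with an empty bundle chooses from a look-ahead window that moves with the current good. In the other, envy cycles are eliminated among the agents who already hold something. The guarantee is proved by induction over these steps. The induction treats empty-handed agents separately, and it splits into cases by the type of step, by the size of the envied bundle, and by which good is deleted. We know of no other proof. \\

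\noindent
{\bf Our Results and Techniques.}
We reprove this theorem for all $\gamma\in(0,1]$, with the same factor and in polynomial time (Theorem~\ref{thm:main} in Section~\ref{sec:main}). Write $\alpha$ for the factor and $w(g)$ for the largest value that any agent has for good $g$. Our algorithm has two stages.
\begin{enumerate}
\item In arbitrary order, each agent $i$ picks one good, maximizing the \emph{capped value} $\min\{v_i(g),\alpha w(g)\}$.
\item The remaining goods are taken in decreasing order of $w$. Each is assigned by envy-cycle elimination among the agents who value it.
\end{enumerate}

The cap is the main new ingredient. An agent's first good has two jobs. It must be valuable to her, in case she gets nothing else. It must also have large $w$, so that deleting it from a bundle makes a real difference to the other agents who value it. Maximizing the minimum of the two quantities does both jobs at once (Lemma~\ref{lem:cap}). Since the cap does not depend on the state of the algorithm, all first goods can be chosen at the start. The look-ahead window, the base values, the interleaving, and the bookkeeping for empty bundles are then unnecessary. To compare an agent with a final bundle, we inspect only the last good in it that she values, and one estimate covers every possible deletion (Lemma~\ref{lem:count}).

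Separating the stages also shows where the factor can be improved: each bundle may contain one good, its first, that is out of order. In Section~\ref{sec:better} we remove this defect by letting agents start with one or two goods. This yields a polynomial-time $\frac{2\gamma}{1+\gamma}$-$\EFx$ guarantee (Theorem~\ref{thm:better}), which is strictly stronger for every $\gamma<1$. At $\gamma=1/2$, for example, the factor rises from about $0.608$ to $2/3$. The proof of Theorem~\ref{thm:main} does not use Section~\ref{sec:better}. \\

\noindent
{\bf Additional Related Work.}
The closest work is \cite{BKP23}, and we keep several of its ideas. The two properties of the first good in Lemma~\ref{lem:cap}, and the constant $\eta$ that balances them, correspond to Lemma~3 there. Our Lemma~\ref{lem:count} replaces the computations in their Case~II(c). They also restrict the envy graph to the agents who value the current good, in their algorithm for pairwise maximin shares. We do not revisit their results on that notion or on $\textsf{tEFx}$.

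Envy-cycle elimination is due to Lipton et al.~\cite{LMMS04}. Plaut and Roughgarden \cite{PR20} ran it in decreasing order of value to obtain $\EFx$ under identical rankings. Running it from a prepared partial allocation underlies the $0.618$-approximations of \cite{AMN20,FHL21}, and was made into a framework by Markakis and Santorinaios \cite{MS23}. Section~\ref{sec:better} uses exchanges with the unassigned goods, as in \cite{CKMS21}. It also borrows two devices from Amanatidis, Filos-Ratsikas, and Sgouritsa \cite{AFS24}: exchanges involving bundles of size at most two, and discounting envy toward singletons.

For general additive valuations, a recent preprint of Prakash HV \cite{HV26} proves the factor $0.6477$; it is also listed under a title announcing $1/\sqrt2$. A fixed constant below $1$ cannot imply either of our theorems. Their factors exceed $1/\sqrt2$ for $\gamma\ge0.612$ and $\gamma\ge0.547$, respectively.

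\section{Notation and Preliminaries}

There are $n$ agents and $m$ goods, indexed by $[n]$ and $[m]$. Agent $i$ has a nonnegative additive valuation $v_i$, and $P_i\coloneqq\{g: v_i(g)>0\}$ is the set of goods that she \emph{values}. Let $N(g)\coloneqq\{i: v_i(g)>0\}$. We assume that each $N(g)$ is nonempty, since a good that nobody values can be put in any bundle without affecting Definition~\ref{def:efx}. We abbreviate $S\cup\{g\}$ and $S\setminus\{g\}$ as $S+g$ and $S-g$. \\

\noindent
{\bf Range Parameter.}
The \emph{weight} of good $g$ is $w(g)\coloneqq\max_i v_i(g)$; the words ``heavy'' and ``light'' refer to weights. The range parameter $\gamma$ is the minimum of $v_i(g)/w(g)$ over all goods $g$ and agents $i\in N(g)$. Thus
\begin{equation}\label{eq:range}
\gamma\, w(g)\le v_i(g)\le w(g)\qquad\text{for all } g\in P_i .
\end{equation}

\noindent
{\bf Allocations and Fairness.}
A \emph{partial allocation} $(A_1,\dots,A_n)$ gives disjoint bundles of goods to the agents. It is an \emph{allocation} if the bundles cover $[m]$. We use the same fairness notion as \cite{BKP23}.

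\begin{definition}\label{def:efx}
For $\alpha\in(0,1]$, an allocation is $\alpha$-$\EFx$ if $v_a(A_a)\ge\alpha\, v_a(A_j-g)$ for all agents $a,j$ and all goods $g\in A_j\cap P_a$.
\end{definition}

The condition holds trivially when $|A_j\cap P_a|\le1$.

\section{Finding Approximately $\EFx$ Allocations}\label{sec:main}

This section contains the whole proof of the theorem of \cite{BKP23}. Let $\eta\coloneqq\frac{\sqrt{5+4\gamma}-1}{2}$ be the positive solution of $\eta(1+\eta)=1+\gamma$. The factor to be achieved is
\begin{equation}\label{eq:alpha}
\alpha\coloneqq\frac{2\gamma}{\sqrt{5+4\gamma}-1}=\frac{\gamma}{\eta}=\frac{\gamma(1+\eta)}{1+\gamma}.
\end{equation}
Since $\gamma(1+\gamma)\le1+\gamma\le2$, we have $\gamma\le\eta\le1$, and hence $\gamma\le\alpha\le1$.

\subsection{Envy-Cycle Elimination}

Agent $i$ \emph{envies} agent $j$ if $v_i(A_i)<v_i(A_j)$. The following standard lemma \cite{LMMS04} does not need additivity.

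\begin{lemma}\label{lem:cycle}
Given a partial allocation and a nonempty set $N$ of agents, one can permute the bundles within $N$, in polynomial time, so that no agent's value decreases and some $s\in N$ is envied by nobody in $N$.
\end{lemma}
\begin{proof}
While every member of $N$ is envied by a member of $N$, the envy relation on $N$ has a cycle. Give each agent on the cycle the bundle that she envies. These agents strictly improve, and the others are unaffected. The $|N|$ bundles themselves never change, so there are at most $|N|^2$ such steps.
\end{proof}

\subsection{One Round of Picking with Capped Values}

Algorithm~\ref{alg:main} uses the capped values $c_i(g)\coloneqq\min\{v_i(g),\,\alpha w(g)\}$ for picking and the true values for envy. Bundles change hands and grow, but they are never split.

\begin{algorithm}[ht]
\caption{Capped picking, then filling}\label{alg:main}
\begin{algorithmic}[1]
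\STATE Start with empty bundles and $U=[m]$.
\STATE \emph{Picking.} For $i=1,\dots,\min\{n,m\}$: choose $f_i\in\argmax_{g\in U}c_i(g)$, set $A_i\gets\{f_i\}$, and delete $f_i$ from $U$.
\STATE \emph{Filling.} For each $x\in U$, from heaviest to lightest: apply Lemma~\ref{lem:cycle} to $N(x)$, and add $x$ to the bundle of the resulting agent $s\in N(x)$.
\end{algorithmic}
\end{algorithm}

From now on, $U$ denotes the set of goods left after the picking stage.

\begin{lemma}\label{lem:cap}
If $x\in U\cap P_i$, then $v_i(f_i)\ge\alpha\,v_i(x)$ and $w(f_i)\ge\eta\,w(x)$.
\end{lemma}
\begin{proof}
Agent $i$ could have picked $x$, so $c_i(f_i)\ge c_i(x)$. By \eqref{eq:range} and $\gamma\le\alpha\le1$, both $v_i(x)$ and $\alpha w(x)$ are at least $\max\{\alpha v_i(x),\gamma w(x)\}$. Therefore
\[
\min\{v_i(f_i),\ \alpha w(f_i)\}\ \ge\ \max\{\alpha v_i(x),\ \gamma w(x)\}.
\]
Both claims follow, since $\gamma/\alpha=\eta$.
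\end{proof}

The next lemma bounds the envy caused by adding a good to a set of heavier goods, one of which may be somewhat light.

\begin{lemma}\label{lem:count}
Let $R\subseteq P_a$ with $|R|\ge2$, let $x\notin R$, and let $\theta\in(0,1]$. Suppose that one good of $R$ has weight at least $\theta w(x)$ and all the others have weight at least $w(x)$. Then
\[
v_a(R)\ \ge\ \frac{\gamma(1+\theta)}{1+\gamma}\; v_a(R+x-g)\qquad\text{for every } g\in R+x .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:range}, we have $v_a(R)\ge\gamma(1+\theta)w(x)$, and $v_a(x)-v_a(g)\le(1-\gamma\theta)w(x)$ for every $g\in R+x$. Hence
\[
\frac{v_a(R+x-g)}{v_a(R)}\ \le\ 1+\frac{1-\gamma\theta}{\gamma(1+\theta)}\ =\ \frac{1+\gamma}{\gamma(1+\theta)} .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
For every instance with additive valuations and range parameter $\gamma\in(0,1]$, Algorithm~\ref{alg:main} returns a $\frac{2\gamma}{\sqrt{5+4\gamma}-1}$-$\EFx$ allocation in polynomial time.
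\end{theorem}
\begin{proof}
Every good is assigned, and the running time is polynomial by Lemma~\ref{lem:cycle}.\footnote{For rational inputs, $\alpha$ need not be approximated. It is only compared with rationals $q\ge0$, and $q\le\alpha$ holds exactly when $(1+\gamma)q^2\le\gamma q+\gamma^2$.}

Fix an agent $a$ with final value $V$, and a final bundle $B$ with $|B\cap P_a|\ge2$. Let $x$ be the last good of $B\cap P_a$ to be assigned. Each bundle contains at most one picked good, so $x\in U$. Let $S$ be the bundle to which $x$ was added, and put $R\coloneqq S\cap P_a$, so that $B\cap P_a=R+x$.

Since $a\in N(x)$, she did not envy the holder of $S$ when $x$ was added. Her value never decreases, so this fact and Lemma~\ref{lem:cap} give
\[
V\ge v_a(R)\qquad\text{and}\qquad V\ge v_a(f_a)\ge\alpha\,v_a(x).
\]
If $|R|=1$, these two inequalities establish the $\alpha$-$\EFx$ condition for $a$ and $B$.

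Suppose that $|R|\ge2$. The bundle $S$ consists of one picked good $f_i$ and of goods filled in before $x$, and the latter are at least as heavy as $x$. Agent $i$ values some $y\in U$ that was processed no later than $x$. Otherwise she would have taken no part in the filling stage so far, and her bundle $\{f_i\}$ could not have received $x$. Lemma~\ref{lem:cap} now gives $w(f_i)\ge\eta w(y)\ge\eta w(x)$. So Lemma~\ref{lem:count} applies with $\theta=\eta$, and by \eqref{eq:alpha},
\[
V\ \ge\ v_a(R)\ \ge\ \alpha\,v_a(B-g)\qquad\text{for every } g\in B\cap P_a .\qedhere
\]
\end{proof}

\section{Improving the Approximation Factor}\label{sec:better}

With $\theta=1$, Lemma~\ref{lem:count} gives the factor
\[
\beta\coloneqq\frac{2\gamma}{1+\gamma}\le\min\{1,2\gamma\},
\]
which exceeds $\alpha$ for $\gamma<1$. To achieve it, we ensure that a bundle of two or more goods never receives a good heavier than one it contains. The idea is that an agent holding a light good can trade it for two heavier goods that she values.

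\subsection{Exchanging Singletons and Pairs}

Agent $i$ gives a \emph{score} to each subset of $P_i$ of size at most two:
\[
\sigma_i(\emptyset)=0,\qquad \sigma_i(\{g\})=v_i(g),\qquad \sigma_i(\{g,h\})=\tfrac12\bigl(w(g)+w(h)\bigr).
\]
A good $g$ is \emph{uncontested} if $v_a(g)\le\sigma_a(A_a)$ for every agent $a$. A set $T\subseteq P_i$ is \emph{available} to $i$ if it contains no good held by another agent and is either a singleton or a pair of uncontested goods.

In the filling stage, envy is measured with singletons discounted:
\[
u_i(S)\coloneqq\begin{cases}\beta\,v_i(S)&\text{if }|S|\le1,\\ v_i(S)&\text{otherwise.}\end{cases}
\]
The function $u_i$ is monotone under inclusion, and $\beta v_i\le u_i\le v_i$.

\begin{algorithm}[ht]
\caption{Exchanging, then filling}\label{alg:better}
\begin{algorithmic}[1]
\STATE Start with empty bundles.
\STATE \emph{Exchanging.} While some set $T$ is available to some agent $i$ and $\sigma_i(T)>\sigma_i(A_i)$: set $A_i\gets T$. The goods that $i$ gives up become unassigned.
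\STATE \emph{Filling.} Let $U$ be the set of unassigned goods. Run the filling stage of Algorithm~\ref{alg:main}, with $u_i$ in place of $v_i$ in Lemma~\ref{lem:cycle}.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:exchange}
The exchanging stage ends within $nm^2$ steps. At its end, the following hold for every agent $i$, where $t_i\coloneqq\sigma_i(A_i)$.
\begin{enumerate}[(a)]
\item $v_i(g)\le t_i$ for every good $g$ that lies in $U$ or in a bundle of size two.
\item $t_i\ge\min\{w(x),w(y)\}$ for all distinct $x,y\in U\cap P_i$.
\item If $|A_i|=2$, then no good of $U\cap P_i$ is heavier than a good of $A_i$.
\item $u_i(A_i)\ge\beta t_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step raises one agent's score and leaves the other scores unchanged. So no agent takes the same set twice, and each makes at most $m^2$ exchanges. For the same reason, an uncontested good stays uncontested, and so the goods in pairs are uncontested at the end. The goods of $U$ are uncontested too, since otherwise some agent would take one as a singleton. This proves (a).

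It follows that the pair $\{x,y\}$ in (b) is available to $i$, so its score is at most $t_i$. In (c), replacing a good of $A_i$ by a heavier good of $U\cap P_i$ would give an available pair with a higher score. Part (d) is an equality when $|A_i|\le1$. For a pair, \eqref{eq:range} gives $u_i(A_i)\ge2\gamma t_i\ge\beta t_i$.
\end{proof}

\subsection{Filling in Order of Weight}

The value $u_i(A_i)$ never decreases during the filling stage, so Lemma~\ref{lem:exchange}(d) remains true throughout it.

\begin{lemma}\label{lem:order}
If the filling stage adds $x$ to a bundle $S$ with $|S|\ge2$, then every good of $S$ has weight at least $w(x)$.
\end{lemma}
\begin{proof}
We maintain the following invariant: if $|A_i|\ge2$, then no unassigned good of $P_i$ is heavier than a good of $A_i$. It holds initially by Lemma~\ref{lem:exchange}(c).

Consider the iteration for $x$, a heaviest unassigned good. By the invariant, every bundle of size at least two held within $N(x)$ contains only goods of weight at least $w(x)$. This proves the lemma for this iteration. It also shows that these bundles satisfy the invariant for any holder, with or without $x$.

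The only other way to violate the invariant is to add $x$ to a singleton $\{f\}$, held by some $s\in N(x)$. In that case $\beta w(f)\ge u_s(\{f\})\ge\beta t_s$. For any unassigned $y\in P_s-x$, we have $w(x)\ge w(y)$, and Lemma~\ref{lem:exchange}(b) gives $w(f)\ge t_s\ge w(y)$. So the bundle $\{f,x\}$ satisfies the invariant.
\end{proof}

\begin{theorem}\label{thm:better}
For every instance with additive valuations and range parameter $\gamma\in(0,1]$, Algorithm~\ref{alg:better} returns a $\frac{2\gamma}{1+\gamma}$-$\EFx$ allocation in polynomial time.
\end{theorem}
\begin{proof}
Every good is assigned, and Lemmas~\ref{lem:cycle} and~\ref{lem:exchange} bound the running time. Fix an agent $a$ with final value $V=v_a(A_a)\ge u_a(A_a)\ge\beta t_a$, and a final bundle $B$ with $|B\cap P_a|\ge2$. If $B\cap P_a$ contains no good of $U$, then it is a pair from the exchanging stage, and Lemma~\ref{lem:exchange}(a) gives $V\ge\beta v_a(g)$ for both of its goods $g$, as required.

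Otherwise, define $x$, $S$, and $R$ as in the proof of Theorem~\ref{thm:main}. Then $x\in U$ and $a\in N(x)$, so $V\ge u_a(S)$. If $|R|=1$, it suffices to note that $V\ge\beta v_a(S)=\beta v_a(R)$ and $V\ge\beta t_a\ge\beta v_a(x)$. If $|R|\ge2$, then $V\ge u_a(S)=v_a(R)$. By Lemma~\ref{lem:order}, we may apply Lemma~\ref{lem:count} with $\theta=1$, which gives $V\ge\beta v_a(B-g)$ for every $g\in B\cap P_a$.
\end{proof}

\section{Conclusion and Future Work}

The $\EFx$ guarantee of Barman, Kar, and Pathak follows from one round of picking with capped values and a single pass of envy-cycle elimination. Starting instead from singletons and pairs raises the factor to $\frac{2\gamma}{1+\gamma}$.

Lemma~\ref{lem:count} is tight at this factor: an agent may value two goods of a bundle at $\gamma$ each and an equally heavy third good at $1$. A better guarantee would therefore need more control over the third good that a bundle receives. Our arguments do not settle the question, raised in \cite{BKP23}, of whether exact $\EFx$ allocations exist whenever $\gamma\ge1/2$.

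\end{document}
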